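\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=27mm, bottom=27mm, left=22mm, right=22mm]{geometry}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}

\title{A short proof of the near-quadratic lower bound for the Brown--Erd\H{o}s--S\'os $(9,6)$-problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_3(n,9,6)$ be the largest size of a $3$-uniform hypergraph on $n$ vertices in which every six edges cover at least ten vertices. Kong, Shangguan, and Wang recently showed that $f_3(n,9,6)\ge n^2\exp(-O((\log n)^{2/3}))$, by constructing a linear hypergraph with no loose triangle and no $3\times3$ grid. We give a shorter proof of their theorem, using a variant of their construction. It rests on one lemma, which handles the grid and its degenerate forms together, without case distinctions. Linearity and the absence of loose triangles follow by substitution into this lemma.
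\end{abstract}

\section{Introduction}

Call a $3$-uniform hypergraph \emph{$(v,e)$-free} if every $e$ of its edges cover more than $v$ vertices, and write $f_3(n,v,e)$ for the largest size of such a hypergraph on $n$ vertices. Brown, Erd\H{o}s, and S\'os \cite{BES} conjectured that $f_3(n,e+3,e)=o(n^2)$ for each fixed $e\ge3$. Ruzsa and Szemer\'edi \cite{RS} proved this for $e=3$. They also used the progression-free sets of Behrend \cite{Behrend} to show that $f_3(n,6,3)\ge n^{2-o(1)}$.

Erd\H{o}s, Frankl, and R\"odl \cite{EFR} asked whether such a lower bound holds for all $e$. The cases $e=4,5$ follow from the case $e=3$, and Ge and Shangguan \cite{GeS} dealt with $e=7,8$. For $e=6$, the best bound was $\Omega(n^{9/5}(\log n)^{1/5})$, due to Shangguan and Tamo \cite{ST}, until Kong, Shangguan, and Wang \cite{KSW} answered the question in this case.

Their theorem involves three further notions. A hypergraph is \emph{linear} if no pair of vertices lies in two edges. Three edges form a \emph{loose triangle} if their pairwise intersections are three different single vertices. The \emph{$3\times3$ grid} has the nine cells of a $3\times3$ array as vertices, and its three rows and three columns as edges. F\"uredi and Ruszink\'o \cite{FR} studied linear hypergraphs avoiding these configurations. Gishboliner and Shapira \cite{GS} showed that forbidding only the grid leaves room for $\Omega(n^2)$ edges; see also Pohoata \cite{Pohoata}.

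\subsection{Main result}

We give a simpler proof of the main theorem of \cite{KSW}.

\begin{theorem}[{\cite[Theorem~1.1]{KSW}}]\label{thm:main}
For some absolute constant $C>0$ and all sufficiently large $n$, there is an $n$-vertex linear tripartite $3$-uniform hypergraph with at least $n^2\exp(-C(\log n)^{2/3})$ edges that is $(9,6)$-free and has no loose triangle and no $3\times3$ grid. Hence
\[
f_3(n,9,6)\ge n^2\exp\bigl(-C(\log n)^{2/3}\bigr).
\]
\end{theorem}

The proof uses only Behrend's theorem and Bertrand's postulate. We do not revisit the extensions in \cite{KSW} to $e=9,10,11$ and to higher uniformities.

\subsection{Proof overview}

The Ruzsa--Szemer\'edi hypergraph has edges $(x,y,x+y)$, where $y-x$ lies in a progression-free set $S$. Kong, Shangguan, and Wang take $x$ and $y$ to be vectors, add to each coordinate of $x+y$ a cubic function of the preceding coordinate, and argue one coordinate at a time. We keep this device, which is their central idea. Our cubic is the cube of a difference, a form that appears in \cite[Section~3 and Appendix~A]{KSW}. The use of a cyclic sum over a grid to produce a product of three differences goes back to Gishboliner and Shapira \cite{GS}.

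The proof in \cite{KSW} has separate arguments for linearity, triangles, and grids, and two more lemmas that classify six-edge configurations and put a grid in normal form. We replace these five lemmas by one, through three observations.

First, a loose triangle and a pair of edges sharing two vertices are both degenerate grids. If $z(x,y)$ denotes the third vertex of the edge through $x$ and $y$, then all three configurations are nonconstant solutions of the same system
\[
z(X_i,Y_j)=z(X_j,Y_i)\qquad(1\le i<j\le3).
\]
(These are the equations of the classical Thomsen configuration; see \cite{Aczel}.) So it is enough to solve this system once, allowing repeated vertices.

Second, allowing repetitions makes the system easier to solve. In the coordinate under consideration, the six differences $Y_j-X_i$ form three pairs in $S$ with a common midpoint. The cubic term forces this midpoint to lie in $S$, and then all three pairs collapse at once. We never have to show that any values are distinct. Giving $z$ one extra coordinate also removes the special treatment that the last coordinate needs in \cite{KSW}.

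Third, the degenerate case of the system tells us which edges can share a third vertex. This lets us read off the system directly from any six edges on nine vertices, with no classification or edge-coloring argument. In particular, we obtain $(9,6)$-freeness first, and the absence of grids is a special case.

The details occupy Section~\ref{sec:proof}. We write $\log$ for the natural logarithm.

\section{Proof of the main result}\label{sec:proof}

\subsection{The construction and basic properties}

Behrend's theorem \cite{Behrend} states that $\{1,\ldots,N\}$ has a subset of size at least $N\exp(-O(\sqrt{\log N}))$ with no nonconstant three-term arithmetic progression. Let $p>3$ be a large prime and take $N=(p-1)/2$. Sums of two elements of $\{1,\ldots,N\}$ are congruent modulo $p$ only when they are equal. We therefore obtain a set $S\subseteq\F_p$ with $|S|\ge p\exp(-c\sqrt{\log p})$, for an absolute constant $c>0$, such that
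\begin{equation}\label{eq:ap}
D-u,\ D,\ D+u\in S\quad\Longrightarrow\quad u=0.
\end{equation}

Let $d\ge1$. The vertex parts $V_1,V_2,V_3$ of our hypergraph $H$ are disjoint copies of $\F_p^d$, $\F_p^d$, and $\F_p^{d+1}$. Call a pair $(x,y)\in V_1\times V_2$ \emph{admissible} if $y-x\in S^d$. Each admissible pair gives one edge $(x,y,z(x,y))$, where
\begin{equation}\label{eq:map}
z(x,y)=(x_1+y_1,\ldots,x_d+y_d,\,0)+\bigl(0,\,(y_1-x_1)^3,\ldots,(y_d-x_d)^3\bigr).
\end{equation}
Thus $H$ has at most $3p^{d+1}$ vertices and exactly $p^d|S|^d$ edges.

\begin{lemma}\label{lem:key}
Let $X_1,X_2,X_3\in V_1$ and $Y_1,Y_2,Y_3\in V_2$, not necessarily distinct. Suppose that for all $i\ne j$ the pair $(X_i,Y_j)$ is admissible and
\begin{equation}\label{eq:system}
z(X_i,Y_j)=z(X_j,Y_i).
\end{equation}
Then $X_1=X_2=X_3$ and $Y_1=Y_2=Y_3$.
\end{lemma}

\begin{proof}
Let $1\le k\le d$, and assume inductively that the conclusion holds in all coordinates before the $k$th. Let $a_i$ and $b_i$ be the $k$th coordinates of $X_i$ and $Y_i$. The $k$th coordinate of the second summand in \eqref{eq:map} is the same for all six pairs, so \eqref{eq:system} gives $a_i+b_j=a_j+b_i$. Hence $D=b_i-a_i$ does not depend on $i$. Put $u=a_2-a_1$, $v=a_3-a_2$, and $w=a_1-a_3$, so that $u+v+w=0$. The six differences $b_j-a_i$ with $i\ne j$ are
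\[
D\pm u,\qquad D\pm v,\qquad D\pm w,
\]
and they lie in $S$ by admissibility.

Now add the equations \eqref{eq:system} for $(i,j)=(1,2),(2,3),(3,1)$. Every $X_i$ and every $Y_i$ occurs once on each side, so the linear terms cancel. In coordinate $k+1$ we are left with
\[
0=\sum_{t=u,v,w}\bigl((D+t)^3-(D-t)^3\bigr)=6D^2(u+v+w)+2(u^3+v^3+w^3)=6uvw.
\]
So one of $u,v,w$ is zero, which shows that $D\in S$. By \eqref{eq:ap}, all three are then zero. Thus the $a_i$ are equal, and so are the $b_i=a_i+D$.
\end{proof}

\subsection{Excluding triangles and grids}

Repeating a vertex in Lemma~\ref{lem:key} gives the induced-matching property familiar from \cite{RS}.

\begin{corollary}\label{cor:induced}
If $(x,y',z)$ and $(x',y,z)$ are distinct edges of $H$, then $(x,y)$ is not admissible.
\end{corollary}

\begin{proof}
Otherwise Lemma~\ref{lem:key} applies to $(X_1,X_2,X_3)=(x,x,x')$ and $(Y_1,Y_2,Y_3)=(y,y,y')$, and gives $x=x'$ and $y=y'$.
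\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An edge is determined by its vertices in $V_1$ and $V_2$. In Corollary~\ref{cor:induced} we cannot have $x=x'$ or $y=y'$, since either would make $(x,y)$ admissible. Hence $H$ is linear. The three intersection vertices $x,y,z$ of a loose triangle would lie in different parts, so its edges would have the form $(x,y',z)$, $(x',y,z)$, and $(x,y,z')$. The corollary forbids this too.

Suppose that six edges cover at most nine vertices. As observed in \cite{GS}, no three of them share a vertex. Indeed, three such edges would cover seven vertices, and a further edge can contain at most one of these, because $H$ is linear and has no loose triangle. The other three edges would then all contain the same two remaining vertices, contrary to linearity. Counting the $18$ incidences, we see that the six edges cover three vertices in each part, each exactly twice.

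The pairs in $V_1\times V_2$ given by the six edges therefore form a $3\times3$ complete bipartite graph with a perfect matching removed. Label them $(X_i,Y_j)$ with $i\ne j$. The edge through $(X_i,Y_j)$ shares its third vertex with another of the six edges, say the one through $(X_k,Y_\ell)$. By Corollary~\ref{cor:induced}, neither $(X_i,Y_\ell)$ nor $(X_k,Y_j)$ is admissible, so $\ell=i$ and $k=j$. Thus \eqref{eq:system} holds with distinct $X_i$, contradicting Lemma~\ref{lem:key}. So $H$ is $(9,6)$-free, and in particular it contains no $3\times3$ grid.

Finally, let $n$ be large and put $L=\log n$. By Bertrand's postulate, we can choose $p$ between $\exp(L^{2/3})$ and $2\exp(L^{2/3})$. Let $d$ be the largest integer with $3p^{d+1}\le n$. Then $1\le d\le L/\log p$ and $p^d>n/(3p^2)$, so the number of edges is
\[
p^d|S|^d\ge p^{2d}\exp\bigl(-cd\sqrt{\log p}\bigr)
\ge\frac{n^2}{9p^4}\exp\Bigl(-\frac{cL}{\sqrt{\log p}}\Bigr)
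\ge n^2\exp\bigl(-(c+5)L^{2/3}\bigr).
\]
Padding $H$ with isolated vertices brings its order to exactly $n$.
\end{proof}

\end{document}
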